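# The light quark charge in the photonic production of heavy meson pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the reaction $\gamma\gamma\to H\bar H$, $H=D^{(*)},B^{(*)}$, on the light quark charge is derived in QCD with the heavy quark and soft-collinear effective theories, without a model of the mesons. At a fixed meson velocity this dependence is of relative order $\Lambda/m_Q$ and comes from exactly two mechanisms. Up to corrections in $\alpha_s(m_Q)$, both leave the heavy quarks in the same spin state as the reaction $\gamma\gamma\to Q\bar Q$. The twenty independent amplitudes for the difference between neutral and charged mesons therefore reduce to six functions, and the differences of the cross sections obey five sum rules with no free parameters. The constituent quark model follows as a special case, and its behaviour at the threshold is explained.

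## Introduction

There are two views of the exclusive photonic production of heavy mesons. Choi and Song [1] applied the heavy quark effective theory (HQET) at leading power. They dropped the coupling of the photons to the light quark, because it requires a hard gluon, so that neutral and charged mesons are produced equally. Berezhnoy, Kiselev and Likhoded [2] kept this coupling in the constituent quark model (CQM). They found a large effect, which survives at the threshold for $m_Q\to\infty$, and concluded that HQET does not apply to this reaction.

Other calculations with the light quark charge use perturbative formulas with peaked or model wave functions [3]. For $B_c$ mesons they have reached next-to-leading order [4] and include relativistic corrections [5]. The $D\bar D$ data near the threshold are described by dispersion relations or meson exchanges [6]. To our knowledge, no relation has been derived that includes the light quark charge and holds for arbitrary soft dynamics in the mesons.

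In this work we derive such relations. We show that the light quark charge enters at order $\Lambda/m_Q$, find all the operators of this order, and show that they change only the spin state of the light degrees of freedom.

We use the soft-collinear effective theory [7] and the power counting by dimension and boost invariance developed for $B$ decays [8]. The treatment of an energetic photon striking a soft quark follows the analysis of $B\to\gamma\ell\nu$ [9]. Soft quark fields on light rays occur in a similar way in resolved-photon effects in $B$ decays [10] and in $\gamma\gamma\to\pi\pi$ [11]. As usual in this approach, we assume that the standard momentum regions, listed in Section 2, exhaust the expansion.

## 1. The light quark charge in the $e^+e^-$ annihilation

The one-photon process serves to fix the notation and to show what is special about real photons.

The meson $H=Q\bar q$ and its antiparticle have mass $M$, energy $E=\eta M$ and velocities $v_{1,2}=\eta(1,\pm\beta\mathbf e_3)$, where $\eta=(1-\beta^2)^{-1/2}$. The beams are along the $z$ axis, and
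$$\mathbf e_1=(c,0,-s),\quad \mathbf e_2=(0,1,0),\quad \mathbf e_3=(s,0,c),\qquad s=\sin\theta,\quad c=\cos\theta,\quad R=1-\beta^2c^2 .$$
We take $m_Q\to\infty$ at fixed $\theta$ and fixed $0<\beta<1$, and denote the hadronic scale by $\Lambda$. Isospin is treated as exact in the strong interaction. The amplitudes for $q=u$ and $q=d$ are $A^u$ and $A^d$, and
$$\delta A=A^u-A^d .$$

Let $\tau_0=1$, and let $\tau_{1,2,3}$ be the Pauli matrices along $\mathbf e_{1,2,3}$. In terms of two-component spinors a bilinear $\bar u(v_1)\Gamma v(v_2)$ is a $2\times2$ matrix, which we write as $[\Gamma]$. Consider an operator made of the HQET bilinear $\bar Q_{v_1}\Gamma Q_{v_2}$ and any light fields. By the heavy quark spin symmetry [12], its matrix element for the pair production is
$$A_{ab}=\tfrac12\,\mathrm{Tr}\,(\tau_a\,h\,\tau_b\,L)\equiv(h\otimes L)_{ab},\qquad h=[\Gamma].\tag{1}$$
The matrix $L$ describes the light degrees of freedom and does not depend on $\Gamma$. The value $a=0$ stands for the pseudoscalar meson, and $a=1,2,3$ for the vector meson polarized along $\mathbf e_a$ in its rest frame. The index $b$ refers to $\bar H$.

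An operator without soft $u$ or $d$ fields is an isospin singlet and cancels in $\delta A$. Hence **every contribution to $\delta A$ contains at least two soft light quark fields**.

In the $e^+e^-$ annihilation the photon has virtuality $4E^2$, so these fields must stand at the hard vertex. They raise the dimension of the operator by three, and $\delta A/A\sim(\Lambda/m_Q)^3$. This agrees with the factor $m_q^3/m_Q^3$ in the CQM formulas of Kiselev [13], which are quoted in [2]. A real photon can emit the soft quarks before it reaches the hard vertex, and this costs much less.

## 2. The exclusive pair production in the photon-photon interaction

The photons have momenta $k_i=En_i$, with $n_{1,2}=(1,0,0,\pm1)$, and helicities $\lambda_i=\pm1$. Their polarization vectors are $\boldsymbol\varepsilon_1=(1,i\lambda_1,0)/\sqrt2$ and $\boldsymbol\varepsilon_2=(1,-i\lambda_2,0)/\sqrt2$. We put $\lambda=\lambda_1$, $J=|\lambda_1-\lambda_2|$ and $\hat p=\gamma^\mu p_\mu$.

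The Born vertex of $\gamma\gamma\to Q\bar Q$ is
$$B=\hat\varepsilon_1\,\frac{m_Q\hat v_1-\hat k_1+m_Q}{-2m_Q\,v_1\!\cdot k_1}\,\hat\varepsilon_2+(1\leftrightarrow2).$$
Its spin structure is given by two matrices,
$$h_0=\lambda+\beta\tau_3,\qquad h_2=s\tau_3+\eta(c\tau_1+i\lambda\tau_2),\tag{2}$$
through the relations (see the Appendix)
$$[B]_{J=0}=-\frac{h_0}{ER},\qquad [B]_{J=2}=-\frac{\beta s\,h_2}{ER},\qquad [\hat\varepsilon_1]=-\frac{h_2}{\sqrt2}.\tag{3}$$
At leading power the light degrees of freedom know only the direction $\mathbf e_3$, and parity gives $L\propto\tau_3$. This is the amplitude of [1],
$$A^{(0)}=\xi\,h_0\otimes\tau_3,\qquad A^{(2)}=\beta s\,\xi\,h_2\otimes\tau_3,\tag{4}$$
where $\xi$ is the timelike Isgur–Wise function multiplied by a kinematic factor and by $e_Q^2$.

Our main result is that **the light quark charge leaves the heavy quark matrices $h_J$ unchanged**:
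$$\boxed{\;\delta A^{(J)}=h_J\otimes L_J\;}\tag{5}$$
$$L_0=X_0\tau_1+\lambda Y_0+Z_0\tau_3,\qquad L_2=X_2\tau_1+i\lambda Y_2\tau_2+Z_2\tau_3.\tag{6}$$
The six complex functions $X_J,Y_J,Z_J$ of $\beta$ and $\theta$ are of order $\xi\Lambda/m_Q$, up to logarithms. The relative corrections to (5) are of order $\alpha_s(m_Q)$ or are suppressed by further powers of $\Lambda/m_Q$. The interactions at the scales $\sqrt{m_Q\Lambda}$ and $\Lambda$ are included to all orders.

We derive (5) by counting the powers and then following the helicities.

**The power counting.** Hard lines have virtuality $E^2$, and soft lines have momenta of order $\Lambda$. Along each beam there are also lines with energy of order $E$. They are hard-collinear if their virtuality is $E\Lambda$, and collinear if it is $\Lambda^2$. The collinear lines describe the hadronic structure of the photon.

Integrating out the hard lines gives operators made of the heavy pair, a product $O$ of energetic fields for each beam, and possibly some soft fields. Integrating out the hard-collinear lines of one beam replaces its $O$ by a sum of convolutions $C*(O_sO_c)$. Here $O_s$ is a soft operator on the light ray of that beam, and $O_c$ is a collinear operator which absorbs the photon. If the collinear fields enter the hard vertex directly, then $O_c=O$ and $O_s=1$.

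Take the first beam. A boost along $z$ rescales the large momenta $n_2\cdot p$ and the soft components $n_1\cdot l$ in opposite ways. Make each energetic field boost invariant by multiplying it by a power of $n_2\cdot\partial$, and each soft field by a power of $n_1\cdot\partial$. The resulting dimension is the twist.

Every quark, gluon or photon building block has twist at least one, and so do a transverse derivative and the light quark mass. The fields of twist one are the transverse vector fields, with $J_z=\pm1$, and the "good" light-cone components of the quark fields, with $J_z=\pm\frac12$.

Let $t,t_s,t_c$ be the twists of $O,O_s,O_c$. Relative to a photon attached directly to the hard vertex, dimensional analysis gives four factors:

- the hard coefficient gives $E^{1-t}$;
- the boost-invariant kernel $C$, whose only scale is $(n_2\cdot p)(n_1\cdot l)\sim E\Lambda$, gives $(E\Lambda)^{(t-t_s-t_c)/2}$;
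- the soft fields give $\Lambda^{t_s}$;
- the matrix element $\langle0|O_c|\gamma\rangle$ gives $\Lambda^{t_c-1}$.

Each beam thus contributes
$$\left(\frac{\Lambda}{E}\right)^{(t-1)/2+(t_c-1)/2+t_s/2}.\tag{7}$$
In addition, a soft field of dimension $d$ at the hard vertex costs $(\Lambda/E)^d$, and an insertion of the subleading HQET Lagrangian costs at least $\Lambda/E$.

Each photon must deliver its energy to the hard vertex, so $t\ge1$ and $t_c\ge1$. Each of the two soft quark fields required in $\delta A$ adds at least $\frac12$ to the exponent. The total exponent is therefore at least one.

It equals one only if $t=t_c=1$ in both beams, the operators $O_s$ together contain just two good quark components, and there is no other suppression. The only colourless operator with $t_c=1$ is the photon field, so the hadronic structure of the photon does not contribute at this order. The two soft quarks come either from one beam or from different beams, which leaves two mechanisms.

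1. *Conversion.* One photon emits a soft $q\bar q$ pair and becomes a gluon. The hard process is $\gamma g\to Q\bar Q$.
2. *Annihilation.* One photon emits a soft quark and the other a soft antiquark. The hard process is $q\bar q\to Q\bar Q$.

This classification holds to all orders in $\alpha_s$.

**The spin of the heavy pair.** The kernels $C$ conserve $J_z$ at every order.

In the conversion, the photon and gluon helicities differ by $0$ or $\pm2$. Two good quark components carry $|J_z|\le1$, so the gluon keeps the helicity of the photon. At tree level $\gamma g\to Q\bar Q$ has the same two diagrams as $\gamma\gamma\to Q\bar Q$, with a single colour matrix. The heavy pair is therefore produced by the vertex $B$ with the original helicities $\lambda_1,\lambda_2$. By (3), its spin matrix is proportional to $h_J$.

In the annihilation, the $J_z=\pm1$ of each photon is shared between two fields with $J_z=\pm\frac12$. The energetic quark and antiquark thus have the helicities $\lambda_1/2$ and $\lambda_2/2$. The hard process conserves their chirality and requires opposite helicities, so this mechanism exists only for $J=2$. The annihilation current then has $J_z=\lambda$ and is proportional to $\varepsilon_1^\mu$. At tree level the heavy pair is produced by $\hat\varepsilon_1$, and by (3) its spin matrix is again proportional to $h_2$.

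The remaining interactions of the heavy quarks are those of the leading HQET Lagrangian, which do not act on their spins. The same is true of the evolution from the scale $m_Q$. Applying (1) to both mechanisms gives (5). The form (6) follows from the discrete symmetries and is derived in the Appendix.

**The operators.** At the lowest order in the hard-collinear coupling the matrices $L_J$ have an explicit form. Let $S_i(x)$ be the soft Wilson line along $n_i$ from $-\infty$ to $x$, and define
$$q_i(\omega)=\int\frac{dy}{2\pi}\,e^{-i\omega y}(S_i^\dagger q)(yn_i),\qquad \bar q_i(\omega)=\int\frac{dy}{2\pi}\,e^{-i\omega y}(\bar qS_i)(yn_i).$$
The effective interaction is $-\mathcal L=e^2\big(e_Q^2\,\bar Q_{v_1}BQ_{v_2}+\sum_q(O_1+O_2+O_3)\big)$. The conversion of the photon $i=1,2$ gives
$$O_i=-\frac{g^2e_Qe_q}{4E}\,\big(\bar Q_{v_1}B\,S_iT^AS_i^\dagger Q_{v_2}\big)\int\frac{d\omega\,d\omega'}{\omega+\omega'}\;\bar q_i(\omega)\,T^A\hat n_i\left(\frac{1-\lambda_i\gamma_5}{\omega}-\frac{1+\lambda_i\gamma_5}{\omega'}\right)q_i(\omega').\tag{8}$$
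The annihilation gives, for $J=2$ only,
$$O_3=-\frac{g^2e_q^2}{4E^2}\,\big(\bar Q_{v_1}\hat\varepsilon_1T^AQ_{v_2}\big)\int\frac{d\omega\,d\omega'}{\omega\,\omega'}\Big\{\bar q_1(\omega)S_1^\dagger T^AS_2\,\hat\varepsilon_1(1-\lambda\gamma_5)q_2(\omega')+\bar q_2(\omega)S_2^\dagger T^AS_1\,\hat\varepsilon_1(1+\lambda\gamma_5)q_1(\omega')\Big\}.\tag{9}$$
Fields without arguments are taken at the origin, and all denominators have the prescription $-i0$. The derivation is in the Appendix. Equation (5) uses only the spin structure of these operators, and does not depend on the values of the integrals or on how they are regularized.

The operators (8) correspond to the diagrams 13–20 of [2], and (9) to the diagrams 7–12. The latter were regarded in [2] as suppressed by their hard gluon. They are in fact of the same order as the former, because they contain two light quark propagators close to the mass shell.

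## 3. The relations between the neutral and charged mesons

The discrete symmetries give $A_{ba}=\pm A_{ab}$ and relate the two signs of $\lambda$. In general this leaves ten independent amplitudes for each $J$. Equations (5) and (6) express each set of ten through three functions. For $J=0$,
$$\begin{aligned}&\delta A_{00}=\delta A_{33}=Y_0+\beta Z_0,\qquad &&\delta A_{11}=\delta A_{22}=Y_0-\beta Z_0,\\ &\delta A_{03}=\lambda(Z_0+\beta Y_0),&&\delta A_{12}=i\lambda(Z_0-\beta Y_0),\\ &\delta A_{01}=-i\,\delta A_{23}=\lambda X_0,&&\delta A_{13}=i\,\delta A_{02}=\beta X_0.\end{aligned}\tag{10}$$
For $J=2$,
$$\begin{aligned}&\delta A_{00},\ \delta A_{33}=sZ_2\pm\eta(cX_2-Y_2),\qquad&&\delta A_{11},\ \delta A_{22}=-sZ_2\pm\eta(cX_2+Y_2),\\ &\delta A_{01}=\lambda(\eta Z_2-sY_2),&&\delta A_{23}=i\lambda(\eta Z_2+sY_2),\\ &\delta A_{02}=i(\eta cZ_2-sX_2),&&\delta A_{13}=\eta cZ_2+sX_2,\\ &\delta A_{03}=\lambda\eta(cY_2-X_2),&&\delta A_{12}=i\lambda\eta(cY_2+X_2).\end{aligned}\tag{11}$$
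The leading amplitude (4) is given by the same formulas with $X_J=Y_J=0$, $Z_0=\xi$ and $Z_2=\beta s\xi$.

Let $\delta_{ab}$ be the difference of the cross sections $d\sigma_{ab}/d\cos\theta$ between $q=u$ and $q=d$, for unpolarized photons. At order $\Lambda/m_Q$ it is the interference of (4) with (5). The other $1/m_Q$ corrections are the same for both flavours and cancel.

Introduce the real quantities
$$(\bar Y_0,\bar Z_0)=\mathrm{Re}\,\xi^*(Y_0,Z_0),\qquad(\bar X_2,\bar Y_2,\bar Z_2)=\beta s\,\mathrm{Re}\,\xi^*(X_2,Y_2,Z_2).$$
Up to a common factor,
$$\begin{aligned}\delta_{00},\ \delta_{33}&=\beta^2\bar Z_0+\beta\bar Y_0+s^2\bar Z_2\pm\eta s(c\bar X_2-\bar Y_2),\\ \delta_{22},\ \delta_{11}&=\beta^2\bar Z_0-\beta\bar Y_0+s^2\bar Z_2\pm\eta s(c\bar X_2+\bar Y_2),\\ \delta_{03},\ \delta_{12}&=\bar Z_0\pm\beta\bar Y_0,\\ \delta_{23},\ \delta_{01}&=\eta^2\bar Z_2\pm\eta s\bar Y_2,\\ \delta_{13},\ \delta_{02}&=\eta^2c^2\bar Z_2\pm\eta sc\bar X_2.\end{aligned}\tag{12}$$
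Ten observables depend on five unknowns. Eliminating the unknowns gives five sum rules:
$$\begin{aligned}\delta_{02}+\delta_{13}&=c^2(\delta_{01}+\delta_{23}),\\ \delta_{00}+\delta_{33}+\delta_{11}+\delta_{22}&=2\beta^2(\delta_{03}+\delta_{12})+2(1-\beta^2)s^2(\delta_{01}+\delta_{23}),\\ \delta_{00}+\delta_{33}-\delta_{11}-\delta_{22}&=2(\delta_{03}-\delta_{12}),\\ \delta_{00}-\delta_{33}-\delta_{11}+\delta_{22}&=2(\delta_{13}-\delta_{02}),\\ \delta_{33}-\delta_{00}-\delta_{11}+\delta_{22}&=2(\delta_{23}-\delta_{01}).\end{aligned}\tag{13}$$

One combination requires only the separation of longitudinal ($L$) and transverse ($T$) vector mesons, which the decay angle in $D^*\to D\pi$ provides. Put
$$\delta_{PP}=\delta_{00},\quad\delta_{PL}=\delta_{03},\quad\delta_{LL}=\delta_{33},\quad\delta_{PT}=\delta_{01}+\delta_{02},\quad\delta_{LT}=\delta_{13}+\delta_{23},\quad\delta_{TT}=\delta_{11}+\delta_{22}+2\delta_{12},$$
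where the charge-conjugate channels are not added. Then
$$(3+\beta^2)(\delta_{PP}+\delta_{LL})+(1-\beta^2)\delta_{TT}-2(1+3\beta^2)\delta_{PL}=\frac{4(1-\beta^2)\sin^2\theta}{1+\cos^2\theta}\,(\delta_{PT}+\delta_{LT}).\tag{14}$$
At leading power the inequality $m_u\ne m_d$ only changes $\xi$. This is a shift of $Z_0$ and $Z_2$, so it does not spoil (13) or (14).

Two more consequences follow. First, the channel $PL$ has only $J=0$ at leading power, so the annihilation does not contribute to its asymmetry
$$\mathcal A=\frac{d\sigma^u_{PL}-d\sigma^d_{PL}}{d\sigma^u_{PL}+d\sigma^d_{PL}}=\mathrm{Re}\,\frac{Z_0+\beta Y_0}{\xi}.$$
By (8), $\mathcal A$ is $1/(e_Qm_Q)$ times a function independent of the heavy flavour. At equal $\beta$ and $\theta$, and up to radiative logarithms,
$$\mathcal A_{\rm bottom}=-2\,\frac{m_c}{m_b}\,\mathcal A_{\rm charm}.\tag{15}$$

Second, the derivation of (5) applies to any isospin doublet of heavy hadrons. In the baryons $\Xi_Q$ the light degrees of freedom have spin zero, and $L_J$ is a number. For given photon helicities, the pairs $\Xi_c^+\bar\Xi_c^-$ and $\Xi_c^0\bar\Xi_c^0$ therefore have the same polarizations and spin correlations through order $\Lambda/m_Q$, although their rates can differ at that order.

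## 4. The comparison with the constituent quark model

In the CQM the light quark and antiquark are on shell, with momenta $m_qv_2$ and $m_qv_1$. The operators (8) and (9) can then be evaluated directly (see the Appendix). With $r=m_q/m_Q$, and with a common factor removed, the leading term and the terms that depend on $e_q$ are
$$\begin{aligned}\xi&=e_Q^2\beta,\qquad\qquad (X_0,Y_0,Z_0)=\frac{2re_Qe_q}{R}\,\big(\beta\eta sc,\ 1,\ -\beta c^2\big),\\ (X_2,Y_2,Z_2)&=\frac{2re_Qe_q\beta^2s}{R}\,\big(\eta sc,\ -\eta s,\ -c^2\big)+\frac{re_q^2}{R}\,\big(\eta c(1+\beta^2c^2-2\beta^2),\ \eta R,\ s(1+\beta^2c^2)\big).\end{aligned}\tag{16}$$
The functions in (6) are the differences of these expressions between $u$ and $d$. None of the six vanishes identically, so the order $\Lambda/m_Q$ allowed by (7) is attained.

Equation (16) can be checked against the full Born calculation. For two pseudoscalar mesons and both photons polarized along $y$, it gives
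$$\frac{A^{(0)}_{00}-A^{(2)}_{00}}{\eta^2R}=e_Q^2\,\frac{\beta^2c^2}{\eta^2R}+2re_Qe_q\left(1-\frac{2\beta^2s^2}{R^2}\right)+re_q^2\,\frac{\beta^2s^2(1+\beta^2c^2)}{R^2}.\tag{17}$$
Up to normalization, this is the amplitude $\mathcal M^{11}_{PP}$ of Chen, Yang and Qiao [4, Eqs. (22)–(24)], with each charge structure taken at its leading order in $r$. The agreement includes the relative signs and sizes of the three terms.

Equation (16) also explains the observation of [2]. The leading term vanishes as $\beta$ at the threshold, while the terms of order $r$ do not. The limits $\beta\to0$ and $m_Q\to\infty$ thus do not commute.

At $\beta=0$ the model can be solved for arbitrary masses. The result is implicit in the amplitudes of [4], and we give a short direct derivation in the Appendix. With $U=(m_Qe_Q^2+m_qe_q^2)/M$,
$$A^{(0)}\propto U\sum_{k=1}^3\tau_k\otimes\tau_k+2e_Qe_q\,1\otimes1,\qquad A^{(2)}\propto2(e_Q^2+e_q^2)\,(\boldsymbol\tau\cdot\boldsymbol\varepsilon_1)\otimes(\boldsymbol\tau\cdot\boldsymbol\varepsilon_1),\tag{18}$$
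with the same factor in both. For equal decay constants $f_V=f_P$ this gives $\sigma_{PV}/\sigma_{PP}=0$ and
$$\frac{\sigma_{VV}}{\sigma_{PP}}=\frac{3(U-2e_Qe_q)^2+16(e_Q^2+e_q^2)^2}{(3U+2e_Qe_q)^2}.\tag{19}$$
The table shows the values of (19) for charm. The finite masses are those of [2], $m_c=1.5$ GeV and $m_q=0.3$ GeV.

| | Numerical result of [2] | Eq. (19), finite masses | Eq. (19), $m_Q\to\infty$ |
|---|---|---|---|
| charged mesons | 13.4 | 13.46 | 37/4 |
| neutral mesons | 2.7 | 2.68 | 67/25 |
| $e_q=0$ | about 3 | 2.89 | 19/9 |

The numerical results of [2] are reproduced, but two statements made there about the limit $m_Q\to\infty$ need correction.

First, the ratio $\sigma_{PP}:\sigma_{PV}:\sigma_{VV}$ at $e_q=0$ tends to $9:0:19$. Its closeness to $1:0:3$ for charm is accidental. The state $1\otimes1$, from which $1:0:3$ was derived, appears in (18) only with the coefficient $e_Qe_q$.

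Second, $\sigma_{VV}/\sigma_{PP}$ at the threshold stays finite. It diverges if $m_Q\to\infty$ is taken before $\beta\to0$, but this follows from (4) alone and is unrelated to the light quark charge.

Finally, for $\beta^2\sim r\ll1$, equations (16) and (18) give $A^{(0)}_{00}\simeq e_Q^2\beta^2+r(3e_Q^2+2e_Qe_q)$. Among $D^0,D^+,B^0,B^+$ the bracket is negative only for $B^+$. This accounts for the interference minimum that was seen in [2] only in the channel $B^+B^-$.

## Conclusion

At a fixed meson velocity, the light quark charge does not invalidate the heavy quark expansion of $\gamma\gamma\to H\bar H$. Its effect is of order $\Lambda/m_Q$, compared with $(\Lambda/m_Q)^3$ in the $e^+e^-$ annihilation, and is described by the operators (8) and (9). They preserve the spin state of the heavy quarks. This gives fourteen relations among the twenty amplitudes and the five sum rules (13), none of which depends on the meson wave functions. The effect that survives for $m_Q\to\infty$ at the threshold in the CQM arises because the leading amplitude vanishes there.

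The six functions are nonperturbative, and we have evaluated them only in the CQM. We have not calculated the corrections in $\alpha_s(m_Q)$. The QCD relations do not cover the resonance region near the threshold, or the very large recoil $v_1\cdot v_2\gtrsim m_Q/\Lambda$, where power corrections are known to take over [14]. For charm the expansion parameter is not small: (16) gives $\mathcal A=2rs^2/(e_QR)$, which is $0.6$ at $\theta=90^\circ$ for $r=0.2$. The sum rules should therefore be more accurate for $B$ mesons.

## Appendix

**The spin matrices.** We use the Dirac representation, with spinors boosted from rest and normalized by $\bar uu=1$. Then
$$[\gamma^0]=0,\quad[\boldsymbol\gamma]\equiv\mathbf G=\eta(\tau_1\mathbf e_1+\tau_2\mathbf e_2)+\tau_3\mathbf e_3,\quad[\gamma^0\gamma_5]=1,\quad[\boldsymbol\gamma\gamma_5]=i\eta\beta(\tau_2\mathbf e_1-\tau_1\mathbf e_2),\quad[1]=-\eta\beta\tau_3 .$$
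In particular,
$$G_x=s\tau_3+\eta c\tau_1,\quad G_y=\eta\tau_2,\quad G_z=c\tau_3-\eta s\tau_1,\quad[\hat n_{1,2}]=\mp G_z,\quad[\hat n_{1,2}\gamma_5]=1\pm i\eta\beta s\tau_2 .$$
For the light pair, $\bar u(v_2)\Gamma v(v_1)$, one replaces $\beta$ by $-\beta$. We also need the identities
$$\hat\varepsilon_i\hat n_i\hat\varepsilon_i=0,\qquad\hat\varepsilon_i\hat n_i\hat\varepsilon_i^*=\hat n_i(1-\lambda_i\gamma_5),\qquad\hat\varepsilon_i^*\hat n_i\hat\varepsilon_i=\hat n_i(1+\lambda_i\gamma_5).\tag{A1}$$

The Dirac equation gives
$$[B]=-\frac1{2E}\left\{\frac{[(2v_1\!\cdot\varepsilon_1/\eta-\hat\varepsilon_1\hat n_1)\hat\varepsilon_2]}{1-\beta c}+\frac{[(2v_1\!\cdot\varepsilon_2/\eta-\hat\varepsilon_2\hat n_2)\hat\varepsilon_1]}{1+\beta c}\right\}.$$
For $J=0$ we have $\varepsilon_2=\varepsilon_1^*$, and the two numerators are $\lambda+\beta sG_x\pm G_z$. For $J=2$ we have $\varepsilon_2=\varepsilon_1$, and both numerators are $\beta s(G_x+i\lambda G_y)$. Since $sG_x+cG_z=\tau_3$ and $G_x+i\lambda G_y=h_2$, we obtain (3).

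For $h=h^0+\mathbf h\cdot\boldsymbol\tau$ and $L=l^0+\mathbf l\cdot\boldsymbol\tau$, the trace (1) is
$$\begin{aligned}A_{00}&=h^0l^0+\mathbf h\cdot\mathbf l,\qquad A_{j0},\ A_{0j}=h^0l^j+l^0h^j\pm i(\mathbf h\times\mathbf l)^j,\\ A_{jk}&=(h^0l^0-\mathbf h\cdot\mathbf l)\,\delta^{jk}+h^jl^k+h^kl^j+i\epsilon^{jkm}(h^0l^m-l^0h^m).\end{aligned}$$
This gives (10) and (11), and it gives (19) from (18).

**The discrete symmetries.** Let $W(\mathbf e_3)$ be the spin matrix of a fermion pair moving along $\mathbf e_3$. Parity maps it to $-W(-\mathbf e_3)$. Charge conjugation maps it to $\tau_2W^T(-\mathbf e_3)\tau_2$, where $\tau_2$ is the antisymmetric Pauli matrix. These operations act on $h$ and $L$ separately.

For $J=0$ the initial state is invariant under $C$ combined with the rotation by $\pi$ about $y$. This operation is $W\to W^T$. The matrix $h_0$ is invariant, so $L_0$ has no $\tau_2$ component.

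For $J=2$ the initial state is invariant under $CP$, which is $W\to-\tau_2W^T\tau_2$. The matrix $h_2$ is invariant, so $L_2$ is traceless.

For a general amplitude, each of these two operations gives $A_{ba}=\pm A_{ab}$, with the plus sign on the diagonal. This leaves ten amplitudes for each $J$.

The reflection $y\to-y$ acts as $W\to-\tau_2W\tau_2$ and reverses $\lambda$. The matrices $h_J$ transform in just this way. Hence the coefficients of $1$ and $\tau_2$ in $L_J$ are odd in $\lambda$, and the other coefficients are even. This proves (6).

**The operators (8) and (9).** A diagram with a heavy line $\mathcal H^\mu$, a light line $\mathcal J_\mu$ and a gluon of momentum $k$ contributes $-e^2g^2\,\mathcal H\cdot\mathcal J/k^2$ to $-\mathcal L$, apart from the charges and colour matrices. Let the soft quark and antiquark have momenta $l$ and $l'$.

For the conversion of the photon $i$, put $\omega=n_i\cdot l$ and $\omega'=n_i\cdot l'$. At leading power,
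$$k^2=-2E(\omega+\omega'),\qquad\mathcal J^\mu=\bar u\left(\frac{\hat\varepsilon_i\hat n_i\gamma^\mu}{2\omega}-\frac{\gamma^\mu\hat n_i\hat\varepsilon_i}{2\omega'}\right)v.$$
Both $n_i\cdot\mathcal J$ and $n_i\cdot\mathcal H$ vanish, the second by the Ward identity. Only the transverse gluon polarizations remain, and (A1) gives (8).

For the annihilation, $k^2=4E^2$ and
$$\mathcal J^\mu=-\bar u\,\frac{\hat\varepsilon_1\hat n_1\gamma^\mu\hat n_2\hat\varepsilon_2}{4(n_1\cdot l)(n_2\cdot l')}\,v+(1\leftrightarrow2).$$
Only transverse $\mu$ contribute. The product $\hat\varepsilon_1\gamma_\perp^\mu\hat\varepsilon_2$ vanishes for $J=0$ and equals $2\varepsilon_1^\mu\hat\varepsilon_1$ for $J=2$. Using $\hat\varepsilon_1\hat n_1\hat n_2=2\hat\varepsilon_1(1-\lambda\gamma_5)$ and $\hat\varepsilon_1\hat n_2\hat n_1=2\hat\varepsilon_1(1+\lambda\gamma_5)$, we obtain (9). The Wilson lines in both operators result from decoupling the soft gluons from the hard-collinear lines [7].

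**The functions (16).** In the CQM, $l=m_qv_2$ and $l'=m_qv_1$. The leading term is the eikonal emission of a gluon with $k=l+l'$:
$$\frac{\mathcal H\cdot\mathcal J}{k^2}=[B]\otimes\frac1{k^2}\,\bar u\left(\frac{\hat v_1}{v_1\cdot k}-\frac{\hat v_2}{v_2\cdot k}\right)v=[B]\otimes\frac{-\beta\tau_3}{4m_q^3\eta^3}.$$
In (8) we have $\omega,\omega'=m_q\eta(1\pm\beta c)$ for $i=1$, and the reverse for $i=2$. The sum of the two conversions is
$$[B]\otimes\frac{\beta cG_z-\lambda}{2m_Qm_q^2\eta^3R}\quad(J=0),\qquad[B]\otimes\frac{\beta cG_z+i\lambda\eta\beta s\tau_2}{2m_Qm_q^2\eta^3R}\quad(J=2).$$
In (9) we have $\omega=\omega'=m_q\eta(1\pm\beta c)$ in the two terms, and their sum is
$$h_2\otimes\frac{(1+\beta^2c^2)h_2-2\beta^2\eta c(\tau_1+i\lambda c\tau_2)}{4m_Q^2m_q^2\eta^4R^2}.$$
Restoring the charges and removing the factor $1/(4m_Qm_q^3\eta^4R)$ gives (16).

**The threshold amplitude.** Set $M=1$, so that $m_q+m_Q=1$, and put all four quarks at rest.

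In the diagrams proportional to $e_Q^2$ the gluon has $k^2=4m_q^2$, and its polarization $\boldsymbol\varepsilon_3$ is replaced by the light current $\boldsymbol\tau$. When the gluon is at an end of the heavy line, the adjacent propagator reduces to $-\frac12$. When a photon is at an end, the adjacent propagator reduces to $\pm\hat k_i/2m_Q$, with the plus sign at the quark end. With $\rho_i=\boldsymbol\tau\cdot\boldsymbol\varepsilon_i$, the six diagrams give the heavy matrix
$$\frac{(\boldsymbol\varepsilon_1\cdot\boldsymbol\varepsilon_2)\,\rho_3}{m_Q}+\frac{\rho_1\rho_{3\perp}\rho_2+\rho_2\rho_{3\perp}\rho_1}{2m_Q^2},$$
where the second term comes from the gluon in the middle. This matrix equals $\rho_3/m_Q$ for $J=0$ and $2(\boldsymbol\varepsilon_1\cdot\boldsymbol\varepsilon_3)\rho_1/m_Q^2$ for $J=2$. The diagrams proportional to $e_q^2$ follow by $Q\leftrightarrow q$.

In the diagrams proportional to $e_Qe_q$ the gluon has $k^2=-4m_qm_Q$. A line of mass $m$ that absorbs the photon $i$ gives $(\hat\varepsilon_i\hat n_i\gamma^\mu-\gamma^\mu\hat n_i\hat\varepsilon_i)/2m$. At rest this vanishes for non-transverse $\mu$. By (A1) it equals $-\lambda_i/m$ when contracted with $\varepsilon_i^*$, and zero when contracted with $\varepsilon_i$. Each of the two assignments of the photons therefore gives $1\otimes1/(4m_q^2m_Q^2)$ for $J=0$ and nothing for $J=2$.

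The sum of all twenty diagrams is (18), with the factor $1/(4m_q^2m_Q^2)$.

## References

1. S. Y. Choi and H. S. Song, arXiv:hep-ph/9209264.
2. A. V. Berezhnoy, V. V. Kiselev and A. K. Likhoded, Phys. Atom. Nucl. 67 (2004) 815, arXiv:hep-ph/0302096.
3. M. S. Baek, S. Y. Choi and H. S. Song, Phys. Rev. D 50 (1994) 4363; S. P. Baranov, Phys. Rev. D 55 (1997) 2756; A. V. Berezhnoy and A. K. Likhoded, arXiv:hep-ph/0405106; M. Łuszczak and A. Szczurek, arXiv:1103.4268.
4. Z.-Q. Chen, H. Yang and C.-F. Qiao, arXiv:2005.07317.
5. A. E. Dorokhov, R. N. Faustov, A. P. Martynenko and F. A. Martynenko, arXiv:2005.06053.
6. O. Deineka, I. Danilkin and M. Vanderhaeghen, arXiv:2111.15033; A. Szczurek, I. Babiarz, P. Lebiedowicz and W. Schäfer, arXiv:2610.01420.
7. C. W. Bauer, D. Pirjol and I. W. Stewart, arXiv:hep-ph/0109045.
8. M. Beneke and T. Feldmann, arXiv:hep-ph/0311335; T. Becher, R. J. Hill and M. Neubert, arXiv:hep-ph/0503263.
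9. E. Lunghi, D. Pirjol and D. Wyler, arXiv:hep-ph/0210091; S. W. Bosch, R. J. Hill, B. O. Lange and M. Neubert, arXiv:hep-ph/0301123.
10. M. Benzke, S. J. Lee, M. Neubert and G. Paz, arXiv:1003.5012; Q. Qin, Y.-L. Shen, C. Wang and Y.-M. Wang, arXiv:2207.02691.
11. N. Kivel, arXiv:1307.0394.
12. A. F. Falk, H. Georgi, B. Grinstein and M. B. Wise, Nucl. Phys. B 343 (1990) 1; A. F. Falk and B. Grinstein, Phys. Lett. B 249 (1990) 314.
13. V. V. Kiselev, Int. J. Mod. Phys. A 10 (1995) 465.
14. A. G. Grozin and M. Neubert, Phys. Rev. D 55 (1997) 272, arXiv:hep-ph/9607366.
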